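\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CE}{\mathscr E}
\DeclareMathOperator{\pExp}{Exp}
\DeclareMathOperator{\Rep}{Rep}

\title{Wall-crossing formulas and Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garsia and Mellit proved the five-term relations $T_aT_b=T_bT_{a+b}T_a$, where $\det(a,b)=1$, for a family of operators on symmetric functions. We drop the condition on the determinant and allow any number of factors, ordered by slope. Such a product obeys a wall-crossing formula if and only if its quiver is of finite or affine type, and in these cases we find the formula.
\end{abstract}

\maketitle

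\section{Introduction}
Consider operators $R_x$ on a vector space, indexed by $x\in\Z_{\geq0}^2$, with $R_0=1$. For primitive $x$ put
\[
T_x(s)=\sum_{k=0}^\infty s^kR_{kx}.
\]
Call a sequence $a_1,\ldots,a_n$ of primitive vectors, not all equal, a \emph{seed} if for $i<j$ either $a_i=a_j$ or $\det(a_i,a_j)>0$. Write $a(d)=\sum d_ia_i$ and $u^d=\prod u_i^{d_i}$. By induction on the degree, there is a unique factorization
\begin{equation}\label{eq:factor}
T_{a_1}(u_1)\cdots T_{a_n}(u_n)=\prod_x^{\curvearrowright}S_x,
\end{equation}
where $x$ runs clockwise over the primitive vectors from $a_n$ to $a_1$, and $S_x-1$ contains only monomials $u^d$ such that $a(d)$ is a positive multiple of $x$. For the other primitive vectors we set $S_x=1$. We call $S_x$ \emph{pure} if its coefficients are polynomials in $R_x,R_{2x},\ldots$, and we say that a \emph{wall-crossing formula} holds for the seed if every $S_x$ is pure. The basic example is the five-term relation
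\begin{equation}\label{eq:fiveterm}
T_a(u)T_b(v)=T_b(v)T_{a+b}(uv)T_a(u)\qquad(\det(a,b)=1).
\end{equation}

The name is taken from Kontsevich and Soibelman \cite{KS08}. When the $T_x$ are quantum dilogarithms of $q$-commuting monomials, \eqref{eq:fiveterm} is the identity of Faddeev and Kashaev \cite{FK94}. In that setting every seed has a wall-crossing formula, whose factors count semistable representations of a quiver \cite{Rei03,KS08}.

Garsia and Mellit \cite{GM19} proved \eqref{eq:fiveterm} for operators coming from Macdonald polynomials, which depend on two parameters $q,t$. Zenkevich \cite{Zen23} conjectured it in the elliptic Hall algebra. Hu \cite{Hu24} and Nakamura \cite{Nak24} proved it for skeins, and Hu observed that the conjecture follows. Romero and Wen \cite{RW25} gave a version for wreath Macdonald polynomials. Beyond five terms, the closest work we know is that of Ekholm, Longhi, Park and Shende \cite[(11.8)]{ELPS25}. By counting holomorphic curves they arrive at a skein-valued lift of the formula for the Kronecker quiver, which is the case $\det(a,b)=2$.

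At the end of \cite{Zen23} it is asked whether other wall-crossing formulas survive the introduction of the second parameter. We answer this for all seeds.

Let $\tilde H_\lambda$ be the modified Macdonald polynomials, $M=(1-q)(1-t)$ and $B_\lambda=\sum_{(r,c)\in\lambda}q^ct^r$. On symmetric functions over $\Q(q,t)$ define $\Delta'_F$ by $\Delta'_F\tilde H_\lambda=F[B_\lambda-1/M]\tilde H_\lambda$. The main theorem of \cite{GM19} states that each of the assignments
\begin{align}
R_{k,0}&=h_k^\perp, & R_{0,k}&=(-1)^k\Delta'_{e_k},\label{setup1}\\
R_{k,0}&=(-1)^k\Delta'_{e_k}, & R_{0,k}&=(-1)^k\underline e_k[X/M]\label{setup2}
\end{align}
extends to a family satisfying \eqref{eq:fiveterm}. Here $\perp$ is the adjoint of multiplication for the Hall scalar product, and underlining denotes multiplication. The extension is unique. For primitive $x$ define $P_{kx}$ by
\begin{equation}\label{eq:P}
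T_x(s)=\exp\Big(\sum_{k\geq1}(-1)^{k-1}P_{kx}\frac{s^k}{k}\Big).
\end{equation}
Set $\kappa_k=(q^k-1)(t^k-1)(q^{-k}t^{-k}-1)$ and
\begin{equation}\label{eq:W}
W_x(w)=\exp\Big(\sum_{k\geq1}\frac{w^k}{2k}\Big(\kappa_kP_{kx}^2+\frac{\kappa_{2k}}{\kappa_k}P_{2kx}\Big)\Big).
\end{equation}

The quiver $Q$ of a seed has vertices $1,\ldots,n$ and $m_{ij}=\det(a_i,a_j)$ arrows $i\to j$ for $i<j$. It is connected. Its quadratic and bilinear forms are
\[
\chi(d)=\sum_id_i^2-\sum_{i<j}m_{ij}d_id_j,\qquad (d,e)=\chi(d+e)-\chi(d)-\chi(e).
\]
Let $\alpha_1,\ldots,\alpha_n$ be the standard basis of $\Z^n$. The \emph{real roots} are the images of the $\alpha_i$ under the group generated by the reflections $d\mapsto d-(d,\alpha_j)\alpha_j$. Each real root is either positive or negative \cite{Kac90}. The quiver is of \emph{finite type} if $\chi$ is positive definite, \emph{affine} if $\chi$ is semidefinite and degenerate, and \emph{wild} otherwise. In the affine case $\delta$ denotes the smallest positive integer vector with $\chi(\delta)=0$. Finally, let $C\subset\R^2$ be the convex cone generated by the vectors $a(d)$ with $d\in\R^n_{\geq0}$ and $\chi(d)=0$. It is $\{0\}$ in finite type, and it is the ray through $a(\delta)$ in affine type.

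\begin{thm}\label{thm:main}
Take the family defined by \eqref{setup1} or by \eqref{setup2}, and any seed. For primitive $x$ let $\Pi_x=\prod_\alpha T_x(u^\alpha)$, where $\alpha$ runs over the positive real roots with $a(\alpha)=x$.
\begin{enumerate}
\item[(i)] If $x\notin C$, then $S_x=\Pi_x$.
\item[(ii)] If $x\in C$, then the coefficients of $S_x$ lie in the algebra generated by the $R_y$ with $y\in C$.
\item[(iii)] If $Q$ is affine, then $x=a(\delta)/2$ is a primitive vector and $S_x=W_x(u^\delta)\,\Pi_x$.
\item[(iv)] If $Q$ is wild, then infinitely many of the $S_x$ are not pure.
\end{enumerate}
In particular, a wall-crossing formula holds if and only if $Q$ is not wild.
\end{thm}

Let us spell this out for two vectors with $\det(a,b)=m$, abbreviating $T_{ia+jb}(u^iv^j)$ to $T_{ia+jb}$. For $m=1$ we recover \eqref{eq:fiveterm}. For $m=2$ we get the counterpart of the skein formula of \cite{ELPS25}:
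\[
T_aT_b=T_bT_{a+2b}T_{2a+3b}\cdots W_{(a+b)/2}(uv)\cdots T_{3a+2b}T_{2a+b}T_a.
\]
For $m\geq3$ we get
\[
T_aT_b=T_bT_{a+mb}T_{ma+(m^2-1)b}\cdots Z\cdots T_{(m^2-1)a+mb}T_{ma+b}T_a,
\]
where $Z$ involves only the $R_y$ with $y$ in the cone
\[
C=\{ia+jb:\ i,j\in\R_{\geq0},\ i^2-mij+j^2\leq0\}.
\]
By (iv), $Z$ does not split into pure factors, so the range $m\leq2$ is sharp. We do not obtain a closed expression for $Z$.

\section{The proof}
We compute in the elliptic Hall algebra $\CE$ of Burban and Schiffmann \cite{BS12}, with trivial central charge.\footnote{In their notation $P_x=-u_x$ and $(q,t)=(\sigma,\bar\sigma)$.} It is generated over $\Q(q,t)$ by elements $P_x$, $x\in\Z^2\setminus\{0\}$. For primitive $x$ put
\[
\sum_{k\geq0}\theta_{kx}s^k=\exp\Big(\sum_{k\geq1}\kappa_kP_{kx}\frac{s^k}k\Big).
\]
The relations are $[P_x,P_y]=0$ for $\det(x,y)=0$, and
\begin{equation}\label{eq:relation}
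[P_x,P_y]=\theta_{x+y}/\kappa_1
\end{equation}
whenever $\det(x,y)>0$, one of $x,y$ is primitive, and the triangle with vertices $0,x,x+y$ has no interior lattice points. If $x+y$ is primitive, the right hand side is $P_{x+y}$. The relations show that $\CE$ is $\Z^2$-graded, that $SL_2(\Z)$ acts by $\gamma(P_x)=P_{\gamma x}$, and that $P_{m,n}\mapsto P_{n,m}$ is an anti-automorphism. We define $T_x(s)$, $R_x$ and $W_x(w)$ in $\CE$ by \eqref{eq:P} and \eqref{eq:W}. For a cone $K$, let $\CE_K$ be the subalgebra generated by the $P_y$ with $y\in K$.

We quote three facts. The first two are from \cite{BS12}; see also \cite[\S5.1]{Sch12}.
\begin{enumerate}
\item[(a)] For primitive $b$, the algebra generated by the $P_y$ with $\det(y,b)=1$ contains every $P_y$ with $\det(y,b)>0$.
\item[(b)] Cut the plane along a rational ray. The monomials in the $P_y$ with factors in counterclockwise order form a basis of $\CE$. If $K$ is a strictly convex closed cone not containing the cut, the monomials with all factors in $K$ form a basis of $\CE_K$.
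\item[(c)] The algebra $\CE_{\R_{\geq0}^2}$ acts on symmetric functions, with $P_{k,0}=(-1)^{k-1}p_k^\perp$ and $P_{0,k}=(-1)^k\Delta'_{p_k}$.
\end{enumerate}
Fact (c) is the representation of \cite[\S1.4]{SV13}, written in the modified basis, after passing to adjoints, rescaling by the grading and adding constants to the $P_{0,k}$. See also \cite[\S3.2]{Zen23}.

We will prove (i)--(iii) in $\CE$, for seeds anywhere in $\Z^2$. Part (i) contains \eqref{eq:fiveterm}, so the action (c) sends the $R_x$ to the family \eqref{setup1}. The family \eqref{setup2} is obtained from it by exchanging the two indices and taking adjoints for the modified Hall scalar product \cite{GM19}. This reverses the seed and the arrows of $Q$, and preserves every statement of the theorem. So it is enough to treat \eqref{setup1}.

\subsection{Mutations}
The first proposition is a form of the observation in \cite{GM19} that conjugation by $\sum_k(-v)^k\Delta'_{e_k}$ gives a polynomial in $v$, whose top coefficient is the conjugate by $\nabla$. We need to read the whole polynomial from the top.

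\begin{prop}\label{prop:poly}
Let $b$ be primitive, and put
\[
H=\prod_{j=1}^lT_b(v_j),\qquad H'=\prod_{j=1}^lT_{-b}(v_j^{-1}),\qquad \gamma(y)=y+l\det(y,b)\,b.
\]
Let $L$ be a product of elements $P_y$ with $\det(y,b)>0$, and let $N$ be the sum of these determinants. Then $H^{-1}LH$ is a polynomial of degree $\leq N$ in each $v_j$, and
\[
H^{-1}LH=(v_1\cdots v_l)^N\,H'\gamma(L)H'^{-1}.
\]
\end{prop}
\begin{proof}
Both sides are multiplicative in $L$. By (a) we may therefore assume that $L=P_y$ with $\det(y,b)=1$. On the span of such elements let $z$ be the shift $P_y\mapsto P_{y+b}$. For $k>0$, \eqref{eq:relation} gives $[P_y,P_{kb}]=z^kP_y$ and $[P_{-kb},P_y]=z^{-k}P_y$. Exponentiating, we obtain
\begin{equation}\label{eq:conj}
\begin{aligned}
T_b(s)^{-1}P_yT_b(s)&=P_y+sP_{y+b},\\
T_{-b}(s)P_yT_{-b}(s)^{-1}&=P_y+sP_{y-b}.
\end{aligned}
\end{equation}
Since $\gamma(P_y)=z^lP_y$, both sides of the claimed identity equal $\prod_j(1+v_jz)P_y$.
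\end{proof}

Now we imitate reflection functors \cite{BGP73} and the mutation of scattering diagrams \cite{GHKK18}. Keep the lattice $\Z^n$, the map $a$ and the form $\chi$ fixed, and think of a seed as an ordered basis $\alpha_1,\ldots,\alpha_n$, with vectors $a_i=a(\alpha_i)$ and variables $u^{\alpha_i}$. Suppose that $a_r\neq a_{r+1}=\cdots=a_n=b$. The \emph{mutation} of the seed is the basis
\[
-\alpha_{r+1},\ldots,-\alpha_n,\alpha_1',\ldots,\alpha_r',\qquad
\alpha_i'=\alpha_i+\det(a_i,b)(\alpha_{r+1}+\cdots+\alpha_n).
\]
Its vectors are $-b,\ldots,-b,\gamma a_1,\ldots,\gamma a_r$, with $\gamma$ as above and $l=n-r$. They form a seed whose quiver has the same underlying graph. Up to order, the new basis is the image of the old one under the commuting reflections in $\alpha_{r+1},\ldots,\alpha_n$. So the new seed has the same form $\chi$ and the same real roots. Mutation is invertible: its inverse reflects in the first block of equal vectors and moves that block to the end.

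\begin{prop}\label{prop:mutation}
If $\det(x,b)>0$, then $S_x$ and $\Pi_x$ do not change under mutation.
\end{prop}
\begin{proof}
The vectors of both seeds satisfy $\det(\,\cdot\,,b)\geq0$. Hence any real root with $a(\alpha)=x$ is positive for both seeds, which proves the claim for $\Pi_x$.

Let $G$ and $G'$ be the products \eqref{eq:factor} for the two seeds. Write $G=AH$ and $G'=H'A'$, where $H$ collects the factors $T_b$ and $H'$ collects the factors $T_{-b}$. By Proposition \ref{prop:poly},
\[
Y:=H^{-1}AH=H'A'H'^{-1},
\]
and $Y$ contains only monomials $u^d$, $d=\sum d_i\alpha_i$, with all $d_i\geq0$ and
\[
d_j\leq\sum_{i\leq r}d_i\det(a_i,b)\qquad(j>r).
\]
These $d$ form a monoid. They have non-negative coordinates in both bases, and $\det(a(d),b)>0$ unless $d=0$. Factor $Y$ clockwise in the ring of series supported on this monoid. Then $G=HY$ and $G'=YH'$ are clockwise factorizations. By uniqueness, $S_x$ is the factor of $Y$ at $x$ for either seed.
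\end{proof}

\begin{proof}[Proof of (i) and (ii)]
Let $K_k$ be the closed cone spanned by the vectors of the seed mutated $k$ times, $k\in\Z$. If $x$ is not interior to $K_k$, then $S_x=\Pi_x$ for that seed. Indeed, both are $1$ outside $K_k$. On a boundary ray we see the equality by setting to zero the variables which do not belong to that ray. If $x$ is interior to $K_k$, then by Proposition \ref{prop:mutation} the seeds numbered $k-1$, $k$, $k+1$ have the same $S_x$ and the same $\Pi_x$.

So either $S_x=\Pi_x$ for the initial seed, and there is nothing more to prove, or $x$ is interior to every $K_k$ and $S_x$ is independent of $k$. Assume the latter.

Let $\beta_k$ be the last basis vector of the $k$-th seed. For $k\geq0$ the vectors $a(\beta_k)$ turn strictly clockwise as $k$ grows, and they stay between $a_n$ and $x$. Hence the $\beta_k$ are distinct real roots, all positive for the initial seed. Since $\chi(\beta_k)=1$, a limit point $d$ of $\beta_k/\|\beta_k\|$ satisfies $d\geq0$ and $\chi(d)=0$. So the rays through the $a(\beta_k)$ converge to a ray in $C$. The same argument applies to the first vectors of the seeds as $k\to-\infty$. Therefore $\bigcap_kK_k\subset C$. In particular $x\in C$, which proves (i).

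The coefficients of $S_x$ belong to every $\CE_{K_k}$. None of the cones $K_k$ contains $-x$, so we can apply (b) with the cut along $-x$. It gives $\bigcap_k\CE_{K_k}\subset\CE_C$, which proves (ii).
\end{proof}

\subsection{Affine quivers}
The graph of an affine quiver is an extended Dynkin diagram. Two vertices of $Q$ are non-adjacent exactly when their vectors are equal, so non-adjacency is transitive. This leaves $\tilde A_1$, $\tilde A_2$, $\tilde A_3$ and $\tilde D_4$. The case $\tilde A_1$ requires a computation, which we postpone to Section \ref{sec:kronecker} (Lemma \ref{lem:kronecker}). We reduce the other three cases to it by means of \eqref{eq:fiveterm}.

Any series $G$ with constant term $1$ can be written uniquely as $G_+[G]_xG_-$. Here the three factors have constant term $1$, and their other monomials lie strictly counterclockwise from $x$, on the ray of $x$, and strictly clockwise from $x$, respectively. For the product \eqref{eq:factor} we have $[G]_x=S_x$. A factor of type $G_+$ on the left or of type $G_-$ on the right does not affect $[G]_x$. A factor on either end which is supported on the ray of $x$ can be taken out of the bracket, because conjugation by it preserves both types. Below, $\det(a,b)=1$.

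For $\tilde A_2$ the seed is $a,x,b$ with $x=a+b$, and $\delta=(1,1,1)$. We have
\[
T_a(u)T_x(s)T_b(v)=T_x(s)\cdot T_{a+x}(us)T_b(v)\cdot T_x(uv)T_a(u).
\]
Since $\det(a+x,b)=2$, Lemma \ref{lem:kronecker} gives $S_x=T_x(s)W_x(usv)T_x(uv)$.

For $\tilde A_3$ the seed is $a,a,b,b$, with $x=a+b$ and $\delta=(1,1,1,1)$. The product $T_a(u_1)T_a(u_2)T_b(v_1)T_b(v_2)$ equals
\[
T_b(v_1)T_x(u_1v_1)\cdot T_a(u_1)T_x(u_2v_1)T_b(v_2)\cdot T_x(u_2v_2)T_a(u_2).
\]
By the previous case, $S_x=W_x(u_1u_2v_1v_2)\prod_{i,j}T_x(u_iv_j)$.

For $\tilde D_4$ the anti-automorphism allows us to assume that the seed is $a,a,a,a,b$. Then $\delta=(1,1,1,1,2)$ and $x=2a+b$. With $c=a+b$ we have
\[
T_a(u_i)T_a(u_j)T_b(v)=T_b(v)T_c(u_iv)T_c(u_jv)T_x(u_iu_jv)T_a(u_i)T_a(u_j).
\]
Using this for $(i,j)=(3,4)$ and then for $(i,j)=(1,2)$, we find
\[
S_x=T_x(u_1u_2v)\,\big[T_a(u_1)T_a(u_2)T_c(u_3v)T_c(u_4v)\big]_x\,T_x(u_3u_4v).
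\]
By the case $\tilde A_3$, this is $W_x(u_1u_2u_3u_4v^2)\prod_{i<j}T_x(u_iu_jv)$.

In each case the arguments of $T_x$ are exactly the monomials $u^d$ with $d\geq0$ and $a(d)=x$, and all these $d$ are real roots. This proves (iii).

\subsection{Wild quivers}
We evaluate one coefficient of $S_x$ in two ways, on the span of the one-row Macdonald polynomials and on the span of the one-column ones. The first answer depends only on $q$, the second only on $t$, and purity forces them to agree. These two restrictions are versions of the quantum torus representations used in \cite[\S3.1]{Zen23}.

Call a representation of $Q$ of dimension $d$ \emph{semistable} if $\det(a(e),a(d))\leq0$ for the dimension $e$ of each subrepresentation.

\begin{prop}\label{prop:impure}
Suppose that $d\in\Z_{>0}^n$, that $x=a(d)$ is primitive, that $\chi(d)\leq0$, and that $Q$ has a semistable complex representation of dimension $d$. Then $S_x$ is not pure.
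\end{prop}
\begin{proof}
The function $\phi_j=h_j[X/(1-q)]$ is a multiple of $\tilde H_{(j)}$. On the span $V$ of the $\phi_j$ define $\xi\phi_j=\phi_{j-1}$, where $\phi_{-1}=0$, and $\eta\phi_j=q^j\phi_j$. Then $\xi\eta=q\eta\xi$, and the operators $\eta^k\xi^l$ are linearly independent. Put
\[
\Phi(s)=\sum_{k\geq0}\frac{s^k}{(1-q)\cdots(1-q^k)}.
\]
The operators \eqref{setup1} preserve $V$, and on $V$ we have
\[
T_{1,0}(s)=\Phi(s\xi),\qquad T_{0,1}(s)=\pExp[st/M]\,\Phi(s\eta),
\]
where $\pExp=\sum_k h_k$. The scalar $\pExp[st/M]$ affects only $S_{(0,1)}$, so we discard it. The identity of \cite{FK94} says that $\Phi(A)\Phi(B)=\Phi(B)\Phi(-BA)\Phi(A)$ if $AB=qBA$. Comparing with \eqref{eq:fiveterm}, we see by induction that $T_y(s)=\Phi(sY_y)$ for every primitive $y$. Here $Y_{(l,k)}$ is $\eta^k\xi^l$ times a signed power of $q$, so that $Y_yY_{y'}=q^{\det(y,y')}Y_{y'}Y_y$.

For $e\in\Z^n_{\geq0}$ put
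\[
Z_e=\prod_i(-1)^{e_i}q^{\binom{e_i}2}\cdot Y_{a_n}^{e_n}\cdots Y_{a_1}^{e_1}\,u^e.
\]
Then $Z_eZ_f=q^{-\langle e,f\rangle}Z_{e+f}$, where $\langle e,f\rangle=\sum e_if_i-\sum_{i<j}m_{ij}e_if_j$ is the Euler form of $Q$. The left hand side of \eqref{eq:factor} becomes
\[
\sum_e\frac{|\Rep_e(\mathbb F_q)|}{|GL_e(\mathbb F_q)|}\,Z_e,
\]
where $\Rep_e$ is the affine space of representations and $GL_e=\prod GL_{e_i}$. By the Harder--Narasimhan recursion \cite{Rei03,KS08}, $S_x$ is the same sum restricted to the semistable representations with $a(e)\in\Z_{\geq0}x$.

Because $a(d)$ is primitive, no $0<e<d$ has $a(e)$ on the ray of $x$. In this situation the moduli space of semistable representations of dimension $d$ is smooth, connected and projective, of dimension $1-\chi(d)$. Moreover, the coefficient of $Z_d$ in $S_x$ is $N(q)/(q-1)$, where $N$ is the Poincar\'e polynomial of this space, with $H^{2i}$ counted by $q^i$ \cite{Kin94,Rei03,Rei08}. The dimension is positive, so $N$ is not a monomial. Since $R_x=Y_x/(1-q)$ on $V$, the coefficient of $u^d$ in $S_x$ acts on $V$ as $c(q)R_x$, where $c(q)$ is $N(q)$ times a signed power of $q$. In particular $c$ is not constant.

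Suppose that this coefficient is a polynomial in $R_x,R_{2x},\ldots$, and let $\lambda\in\Q(q,t)$ be the coefficient of the monomial $R_x$ in that polynomial. On $V$ each $R_{kx}$ is a multiple of $Y_x^k$, and the powers of $Y_x$ are linearly independent. Hence $\lambda=c(q)$. The operators \eqref{setup1} are symmetric in $q$ and $t$, so the same computation on the span of the $h_j[X/(1-t)]$ gives $\lambda=c(t)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of (iv)]
Since $Q$ is connected and wild, the Perron--Frobenius eigenvalue of the adjacency matrix of its graph exceeds $2$. So the open cone
\[
\{d\in\R_{>0}^n:\ (d,\alpha_i)<0\text{ for all }i\}
\]
is non-empty, and $\chi<0$ on it. Choose an integer point $d^0$ in this cone and put $h=\det(a_1,a(d^0))>0$. For every large multiple $k$ of $h$, the vector $d=kd^0+\alpha_1$ lies in the cone. A prime dividing $a(d)$ would divide $\det(a_1,a(d))=kh$, hence $k$, hence $a_1$. So the vectors $a(d)$ are primitive, and there are infinitely many of them.

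It remains to find a semistable representation of dimension $d$. We use the standard dimension count, which goes back to Kac. Let $d=e+f$ with $e,f\geq0$ and $\det(a(e),a(d))>0$. This inequality says that $\langle e,f\rangle<\langle f,e\rangle$. On the other hand,
\[
\langle e,f\rangle+\langle f,e\rangle
=\sum_i\frac{e_if_i}{d_i}(d,\alpha_i)-\sum_{i<j}m_{ij}d_id_j\Big(\frac{e_i}{d_i}-\frac{e_j}{d_j}\Big)^2\leq0.
\]
Hence $\langle e,f\rangle<0$. The pairs consisting of a point of $\Rep_d$ and a subrepresentation of dimension $e$ form a vector bundle over a product of Grassmannians, of total dimension $\dim\Rep_d+\langle e,f\rangle$. So a general point of $\Rep_d$ has no subrepresentation of any such dimension $e$, and Proposition \ref{prop:impure} applies.
\end{proof}

\section{Evaluation of the middle factor for $\det(a,b)=2$}\label{sec:kronecker}

\begin{lem}\label{lem:kronecker}
Let $a,b$ be primitive vectors with $\det(a,b)=2$. Then $x=(a+b)/2$ is primitive, and the factor of $T_a(u)T_b(v)$ at $x$ is $W_x(uv)$.
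\end{lem}
\begin{proof}
Using $SL_2(\Z)$ we may assume that $a=(1,0)$ and $b=(-1,2)$, so that $x=(0,1)$. Write
\[
E_j=P_{1,j},\quad F_j=P_{-1,j},\quad U_k=P_{0,k},\quad\theta_k=\theta_{0,k},\quad\kappa=\kappa_1,\quad w=uv.
\]
For $k>0$ and $i+j>0$, \eqref{eq:relation} gives
\[
[E_j,U_k]=E_{j+k},\qquad[U_k,F_j]=F_{j+k},\qquad[E_i,F_j]=\theta_{i+j}/\kappa.
\]
We regard $\Lambda=\Q(q,t)[U_1,U_2,\ldots]$ as the ring of symmetric functions of an alphabet $U$ with $p_k[U]=U_k$. For $g\in\Lambda$ we denote $F_jg$ by $z^jg$. In this notation, left multiplication by $g$ is multiplication by $g[U+z]$. The elements $gF_j$, with $g$ a monomial in the $U_k$, are linearly independent by (b). So the notation identifies $\Lambda[z^{\pm1}]$ with a subspace of $\CE$. We put
\[
s=wz,\qquad y=wz^2,\qquad D_n=\frac{\theta_n[U+z]-\theta_n[U]}{\kappa}.
\]
Thus $[\theta_n/\kappa,F_j]=z^jD_n$ and $D_1=z$.

By parts (i) and (ii) of Theorem \ref{thm:main}, we have $T_a(u)T_b(v)=G_+SG_-$, where $S\in\Lambda[[w]]$ and
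\begin{align*}
G_+&=T_{-1,2}(v)T_{-1,4}(vw)T_{-1,6}(vw^2)\cdots,\\
G_-&=\cdots T_{1,4}(uw^2)T_{1,2}(uw)T_{1,0}(u).
\end{align*}
We will determine $S$ by computing $S[U+z]/S[U]$. By \eqref{eq:conj},
\[
T_a(u)U_1T_a(u)^{-1}=U_1+uE_1,\qquad T_b(v)^{-1}U_1T_b(v)=U_1+vF_3.
\]
Therefore
\[
G_+^{-1}(U_1+uE_1)G_+=SG_-(U_1+vF_3)G_-^{-1}S^{-1}.
\]
Say that an element of degree $(-l,*)$ has \emph{level} $l$, and compare the terms of level one. The series $G_--1$ has only negative levels. The series $G_+-1$ has only positive levels, and its part of level one is $vz^2/(1-y)$. Denote the part of level one of $G_+^{-1}E_jG_+$ by $v^2N_j$, where $N_j$ is a power series in $w$. We obtain
\begin{equation}\label{eq:ratio}
z^3\,\frac{S[U+z]}{S[U]}=\frac{z^3}{1-y}+wN_1.
\end{equation}

To find $N_1$, we first conjugate by a single factor. For $j\geq-1$ write
\[
T_b(v)^{-1}E_jT_b(v)=E_j+v\,\theta_{j+2}/\kappa+v^2L_j+\cdots.
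\]
By \eqref{eq:conj}, $L_{-1}=0$. Conjugating $E_{j+1}=[E_j,U_1]$ and taking the coefficient of $v^2$ gives $L_{j+1}=-zL_j+z^3D_{j+2}$. Hence
\begin{equation}\label{eq:L}
L_j=z^3\sum_{n=1}^{j+1}(-z)^{j+1-n}D_n.
\end{equation}
Next, let $\sigma\in SL_2(\Z)$ be the shear with $\sigma(F_j)=F_{j+2}$ and $\sigma(E_j)=E_{j-2}$. It acts on $\Lambda[z^{\pm1}]$ as multiplication by $z^2$. We have $G_+=T_b(v)G_+'$, where $G_+'$ is obtained from $\sigma(G_+)$ by replacing $v$ with $vw$ and keeping $w$ fixed. Conjugating $E_j$ in two steps, we get
\[
N_j=w^2\sigma(N_{j+2})+\frac{wz^4}{1-y}D_{j+2}+L_j.
\]
The iteration of this recursion converges $w$-adically, and gives
\[
N_1=\sum_{k\geq0}s^{2k}\Big(L_{2k+1}+\frac{wz^4}{1-y}D_{2k+3}\Big).
\]
Let $D=\sum_{n\geq1}D_ns^n$, and split it as $D^{\mathrm{ev}}+D^{\mathrm{odd}}$ according to the parity of $n$. Substituting \eqref{eq:L} and summing geometric series, we find
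\[
N_1=\frac{z^3}{s^2}\Big(\frac{D^{\mathrm{ev}}-yD^{\mathrm{odd}}}{1-y^2}+\frac{D^{\mathrm{odd}}-y}{1-y}\Big)
=\frac{z^3}{s^2}\Big(\frac{D}{1-y^2}-\frac{y}{1-y}\Big).
\]
Since $w/s^2=1/y$, equation \eqref{eq:ratio} becomes
\[
\frac{S[U+z]}{S[U]}=\frac{D}{y(1-y^2)}.
\]

Put $(q_1,q_2,q_3)=(q,t,q^{-1}t^{-1})$, so that $\kappa_k=\sum_i(q_i^k-q_i^{-k})$. With $\theta(s)=\sum_{n\geq0}\theta_ns^n$ we have
\[
D=\frac{\theta(s)}{\kappa}\Big(\prod_{i=1}^3\frac{1-y/q_i}{1-q_iy}-1\Big)
=\frac{\theta(s)\,y(1+y)}{\prod_i(1-q_iy)}.
\]
Consequently
\begin{equation}\label{eq:final}
\frac{S[U+z]}{S[U]}=\frac{\theta(wz)}{(1-wz^2)\prod_i(1-q_iwz^2)}.
\end{equation}
On the other hand, \eqref{eq:W} shows that $W=W_x(w)$ satisfies
\[
\frac{W[U+z]}{W[U]}=\theta(wz)\exp\Big(\sum_{k\geq1}\frac{(wz^2)^k}{2k}\Big(\kappa_k+\frac{\kappa_{2k}}{\kappa_k}\Big)\Big).
\]
This agrees with \eqref{eq:final}, because $\kappa_k+\kappa_{2k}/\kappa_k=2(1+q_1^k+q_2^k+q_3^k)$.

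So each coefficient $g$ of $S/W$ satisfies $g[U+z]=g[U]$. Then $g[z_1+\cdots+z_l]=g[0]$ for all $l$, and $g$ is a constant. The coefficient of $w^k$ is homogeneous of degree $2k$, so it vanishes for $k>0$. Hence $S=W$.
\end{proof}

\end{document}
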